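\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Xe}{X_{\rm eff}}
\newcommand{\Ke}{K_{\rm eff}}
\newcommand{\Ord}{\mathcal O}

\begin{document}

\begin{center}
{\Large\bf On the joint limit of the Higgs width and the\\[4pt] Kaluza-Klein cut-off in 5D theories}

\vspace{12pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When bulk fermions couple to a Higgs boson at the boundary of an extra dimension, their mass spectrum depends on the order in which the Higgs width $\ep$ and the Kaluza-Klein cut-off $\Lambda$ are removed. The two orders have been worked out from the 4D mass matrix for a shifted Dirac peak in flat space. We solve the problem for every way of taking the two limits, for an arbitrary Higgs profile, warp factor and set of bulk masses, and for any number of generations. Away from a set of resonant couplings, the truncated mass matrix has the spectrum of a 5D model with a single effective brane coupling, which we express through an integral operator with a sine-integral kernel. The error is of order $\ep+1/\Lambda$, uniformly in $\Lambda\ep$. This order is optimal, and the bound does not depend on the geometry away from the Higgs brane. The two known regularizations are the end points of a crossover in $\Lambda\ep$. We obtain in particular the missing 4D calculation for the square profile and a proof of the non-commutativity in warped space, and we show that a recently proposed rank-two reduction for smooth profiles does not hold. The determinant of the same operator gives the heavy-state contribution to gluon fusion.
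\end{abstract}

\section{Introduction}

Since the discovery of the Higgs boson~\cite{disc}, its couplings have become one of the main probes of models with a warped extra dimension~\cite{RS}. In these Randall-Sundrum (RS) models the Higgs field sits on, or very near, a boundary of the fifth dimension, and the fermions propagate in the bulk~\cite{bulk}. Many predictions are obtained by expanding the fermions in free Kaluza-Klein (KK) modes and diagonalizing a mass matrix. This four-dimensional (4D) method involves two regulators: the width $\ep$ given to the Higgs peak~\cite{Csaki,ATZ1}, and the number $N$ of KK levels kept, or equivalently the mass $\Lambda$ at which the towers are cut.

Barcel\'o, Mitra and Moreau~\cite{BMM} found that the two regulators cannot be removed independently. They considered one generation on a flat interval of length $\pi R$, with a Dirac peak shifted away from the boundary. In terms of $X=vY_5/\sqrt2$ and of the wrong-chirality coupling $X'=vY_5'/\sqrt2$, their mass equations are
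\be
\tan(\pi Rm)=X\quad(\ep\to0\text{ first}),\qquad
\tan(\pi Rm)=\frac{X}{1+XX'/4}\quad(N\to\infty\text{ first}).
\label{known}
\ee
They called these regularizations I and II, and matched each to a five-dimensional (5D) calculation. The 4D calculation for a square profile was left unsolved, and the warped case was not treated. A related ambiguity had been debated earlier for the gluon fusion amplitude~\cite{Casa,ATZ2,Carena,Malm}.

Two later works bear directly on the question. In Ref.~\cite{ALMN} the regulator is avoided by placing the Yukawa coupling in the boundary conditions, and the spectrum is then independent of $X'$. Recently, Barcel\'o and Mitra~\cite{BM} rederived Eq.~(\ref{known}) with a Schur complement, using the fact that a Dirac peak gives a Yukawa block of rank two. They note that this elimination extends to several generations and to warped space, where they expect the same discontinuity. Their method reaches the square profile only when $\Lambda\ep\to0$, and they argue that a smooth profile keeps an effective rank of two for the whole tower. Analogues of the two extreme orders are also known for the one-dimensional Dirac equation with a narrow potential~\cite{Seba,Tusek} and in the Kondo problem~\cite{ZvD}.

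In this paper we determine the spectrum without assuming any order of limits or any bound on the rank. For a Higgs profile $\rho$, we show that the truncated mass matrix reproduces, up to $\Ord(\ep+1/\Lambda)$, the 5D model whose only brane coupling is
\be
\Xe=\big\langle1,\,(1+XX'^\dagger\otimes S^\dagger S)^{-1}\,1\big\rangle\,X,\qquad
S(y,y')=\frac{\Si[\Lambda(y+y')]+\Si[\Lambda(y-y')]}{\pi}.
\label{intro}
\ee
Here $y$ is the distance to the brane, $\Si(x)=\int_0^x dt\,\sin t/t$, and $S$ acts as an integral operator on $L^2(\rho)$. The formula holds for complex flavour matrices and contains neither the warp factor nor the bulk masses. We also obtain the normalization of the characteristic polynomial, which is what enters the loop amplitude. The main technical step is an estimate of the truncated fermion propagator near the brane which is uniform in $\Lambda y$ and $\Lambda y'$.

Section~\ref{s5} sets up the 5D problem and Section~\ref{s4} contains the 4D calculation. The results are interpreted in Section~\ref{sint}, and we conclude in Section~\ref{sconc}. The propagator estimate is proved in the Appendix.

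\section{5D calculations}\label{s5}

\subsection{The model}

We use the metric $ds^2=a(y)^2(dx^2-dy^2)$ with $0\le y\le L$, and put the Higgs brane at $y=0$. There are $n_g$ doublet components $Q$ and $n_g$ singlets $D$. After the fermions are rescaled by $a^2$, their 4D kinetic terms are canonical and the rest of the Lagrangian is
\begin{align}
-\mathcal L={}&\int_0^L dy\,\big[\bar Q_L(\partial_y-\mu_Q)Q_R+\bar D_L(\partial_y+\mu_D)D_R\big]\nonumber\\
&+\frac{v+h}{\sqrt2}\int\rho(dy)\,\big[\bar Q_LY_5D_R+\bar Q_RY_5'D_L\big]+{\rm H.c.}
\label{lag}
\end{align}
The fields $Q_R$ and $D_L$ vanish on both boundaries. The real diagonal matrix $\mu=\diag(\mu_Q,\mu_D)$ is, up to signs, $a(y)$ times the bulk masses, and we take it continuously differentiable. We define the $n_g\times n_g$ matrices
\be
X=\frac{vY_5}{\sqrt2},\qquad X'=\frac{vY_5'}{\sqrt2},\qquad Z=XX'^\dagger .
\ee

We choose a length $\ell\le L/2$ as the unit, $\ell=1$, and a number $\omega$ such that
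\be
\|\mu(y)\|\le\omega,\qquad\|\partial_y\mu(y)\|\le\omega\qquad\text{for }0\le y\le2 .
\label{omega}
\ee
No other information on the background will enter our bounds. This matters in the RS model, where $\mu=\pm cM_{KK}/(1-M_{KK}y)$ reaches the Planck scale at the far boundary. There one may take $\ell=1/(4M_{KK})$ and $\omega=\max|c|/2$.

The Higgs profile $\rho$, which absorbs the remaining powers of $a$, is any probability measure on $[0,1]$. It can be a Dirac peak, a square, a smooth bump or a mixture of these. Its width is defined by
\be
\ep^2=\int y^2\,\rho(dy).
\ee

\subsection{The equations of motion}

We collect the even and the odd profiles in two vectors with $2n_g$ components, $u=(q_L,d_R)$ and $w=(-q_R,d_L)$. The mass terms of Eq.~(\ref{lag}) then define the Hermitian form $H_0+\rho V$ on $\psi=(u,w)$, where
\be
H_0=\begin{pmatrix}0&-\partial_y+\mu\\ \partial_y+\mu&0\end{pmatrix},\quad
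V=\begin{pmatrix}A&0\\0&-A'\end{pmatrix},\quad
A=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\quad
A'=\begin{pmatrix}0&X'\\X'^\dagger&0\end{pmatrix}.
\ee
The free operator $H_0$ carries the boundary conditions (BC) $w(0)=w(L)=0$. It splits into $2n_g$ towers, each with one zero mode and with pairs of eigenvalues $\pm M_k$. The free equations of motion (EOM) are
\be
\partial_yu=-\mu u+mw,\qquad \partial_yw=\mu w-mu .
\label{eom}
\ee
In each tower, take the solution with $(u,w)=(1,0)$ at $y=L$. Its values at $y=0$ form two diagonal matrices $U(m)$ and $W(m)$, which are entire in $m$ and real for real $m$. We set
\be
g(m)=-U(m)\,W(m)^{-1}.
\ee
For $\mu=0$, which we call the flat case, $g=-\cot(mL)$. In the RS model $g$ is the usual ratio of Bessel functions.

\subsection{The spectrum with a boundary coupling}\label{sK}

For a Hermitian $2n_g\times2n_g$ matrix $K$, let $H_K$ be the differential operator $H_0$ with the BC
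\be
w(0)=K\,u(0),\qquad w(L)=0 .
\label{bc}
\ee
It is self-adjoint, and its eigenvalues are the zeros of
\be
\det(W-KU)=\det W\,\det(1+Kg).
\label{ce5}
\ee
The choice $K=A$ is the brane model with no $X'$ term. In the flat case it gives $\det[\tan^2(mL)-XX^\dagger]=0$, as in regularization I and in Ref.~\cite{ALMN}. For any $K$ of this off-diagonal form, changing the sign of the right-handed fields reverses $m$, and the kernel of $H_K$ has the even dimension $\dim\ker K$. The eigenvalues therefore come in pairs $\pm\hat m_j$, where $\hat m_1\le\hat m_2\le\dots$ are the Dirac masses.

The 4D calculation will produce a coupling $K(m)$ which depends weakly on $m$. We now show that this moves the masses only slightly and preserves their multiplicities.

For real $m$, Eq.~(\ref{eom}) gives $|\partial_y|\psi|^2|\le2\omega|\psi|^2$ on $[0,1]$. Hence
\be
|\psi(0)|^2\le e^{2\omega}\|\psi\|^2,\qquad \|\psi\|^2=\int_0^L|\psi|^2dy .
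\label{trace}
\ee
The resolvent of $H_K$ is compact and analytic in $K$. By Rellich's theorem~\cite{Kato}, the ordered eigenvalues $\lambda_j(K)$, $j\in\mathbb Z$, can be labelled continuously in $K$ and are piecewise analytic along any segment. An integration by parts gives $d\lambda_j=u(0)^\dagger\,dK\,u(0)$ for a normalized eigenfunction, so that
\be
|\lambda_j(K_1)-\lambda_j(K_2)|\le e^{2\omega}\|K_1-K_2\| .
\label{lip}
\ee

Fix $E>0$ and a Hermitian $K_0$. Let $K(m)$ be analytic and Hermitian on $[-E-2,E+2]$, and suppose that on this interval
\be
\|K(m)-K_0\|\le e^{-2\omega}\kappa,\qquad\|\dot K(m)\|\le e^{-2\omega}\kappa,\qquad\kappa\le\tfrac12,
\label{small}
\ee
where the dot stands for $\partial_m$. Put $B(m)=W-K(m)U$, and let $c\neq0$ belong to $\ker B$ at a point $m$ of the interval. Since $UB$ is Hermitian, $Uc$ is orthogonal to the range of $B$. In each tower Eq.~(\ref{eom}) implies $\partial_y(u\dot w-w\dot u)=-u^2-w^2$. Using $KUc=Wc$ and Eq.~(\ref{trace}), we find for the solution $\psi_c$ with $u(L)=c$
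\be
(Uc)^\dagger\dot B\,c=\|\psi_c\|^2-u(0)^\dagger\dot K\,u(0)\ge\tfrac12\|\psi_c\|^2>0 .
\ee
So $\dot B$ maps $\ker B$ onto a complement of the range of $B$. The order of the zero of $\det B$ is then $\dim\ker B$, which is the number of indices $j$ with $m=\lambda_j(K(m))$. In particular, taking $K=0$, the zeros of $\det W$ are the free eigenvalues with their multiplicities.

By Eqs.~(\ref{lip}) and (\ref{small}), each function $m-\lambda_j(K(m))$ is strictly increasing and differs from $m-\lambda_j(K_0)$ by at most $\kappa$. Let $\mathcal N(t)$ count the zeros of $\det B$ in $[-t,t]$, and $\mathcal N_0(t)$ the eigenvalues of $H_{K_0}$ there, both with multiplicity. It follows that
\be
\mathcal N_0(t-\kappa)\le\mathcal N(t)\le\mathcal N_0(t+\kappa)\qquad\text{for }0\le t\le E+1 .
\label{count}
\ee

\section{4D calculations}\label{s4}

\subsection{The KK decomposition and the truncated mass matrix}\label{strunc}

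We now expand the fields in the real normalized eigenfunctions $\psi_k$ of $H_0$, and keep those whose eigenvalue satisfies $|\lambda_k|\le\Lambda$. Equation~(\ref{lag}) gives a finite square mass matrix $M$, which reduces to $M_0$ at $v=0$. In the flat case with $L=\pi R$ and $\Lambda=N/R$, it is the matrix of Ref.~\cite{BMM} cut at level $N$. The masses $m_1\le m_2\le\dots$ are its singular values. Up to a change of basis,
\be
\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}_{kl}=\lambda_k\delta_{kl}+\int\rho(dy)\,\psi_k(y)^TV\psi_l(y).
\ee
The identity $\det(1+PP')=\det(1+P'P)$ turns the characteristic polynomial into a determinant on $L^2(\rho)\otimes\mathbb C^{4n_g}$,
\be
\frac{\det(m^2-M^\dagger M)}{\det(m^2-M_0^\dagger M_0)}=\det\big[1+VG_\Lambda(m)\big],\qquad
G_\Lambda(y,y';m)=\sum_{|\lambda_k|\le\Lambda}\frac{\psi_k(y)\psi_k(y')^T}{\lambda_k-m}.
\label{WA}
\ee
For a Dirac peak, $L^2(\rho)$ is one-dimensional and this is the elimination of Ref.~\cite{BM}. For a general profile we keep the whole space $L^2(\rho)$, as is usual in the study of narrow potentials~\cite{Seba,Tusek}.

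Our small parameter is
\be
\delta=\ep+1/\Lambda ,
\ee
and no relation between its two terms is assumed. We make one assumption on the couplings: for some number $b$,
\be
\|X\|,\ \|X'\|\le b,\qquad\|(1+tZ)^{-1}\|\le b\quad\text{for }0\le t\le t_*\equiv\frac{2\Si(\pi)^2}{\pi^2}<0.7 .
\label{nonres}
\ee
Such a $b$ exists unless $Z$ has a real eigenvalue $\le-1/t_*$. It exists, for instance, whenever $Y_5'=Y_5$, however large the coupling, and whenever $\|Z\|\le1.4$. Some restriction is needed, as the pole at $XX'=-4$ in Eq.~(\ref{known}) shows.

From now on $m$ is complex with $|m|\le E+3$, and $\delta\le\delta_0$. Unless stated otherwise, the threshold $\delta_0$ and the constants in $\Ord(\cdot)$ depend only on $\omega$, $b$, $E$ and $n_g$.

\subsection{The characteristic equation for a generic Higgs profile}

Let $\Phi(y;m)$ be the $4n_g\times2n_g$ matrix solution of Eq.~(\ref{eom}) with $\Phi(0)=\Phi_0\equiv\binom{1}{0}$. We separate the poles of the truncated propagator by writing
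\be
G_\Lambda(y,y';m)=\Phi(y;m)\,g(m)\,\Phi(y';m)^T+\Pi(y,y';m).
\label{split}
\ee
In the Appendix we prove that $\Pi$ is analytic in $m$ and that, for all $y,y'\in[0,1]$,
\be
\Pi(y,y';m)=-\Sigma(y,y')+\Ord\Big(y+y'+\frac1\Lambda\Big),\qquad
\Sigma(y,y')=\begin{pmatrix}0&S(y',y)\\S(y,y')&0\end{pmatrix}.
\label{key}
\ee
The kernel $S$ is the one in Eq.~(\ref{intro}) and is the same for all towers.\footnote{The estimate is proved tower by tower, and $|\partial_\Lambda S|\le2/(\pi\Lambda)$. Nothing changes, therefore, if the towers are cut at different scales $\Lambda+\Ord(1)$.} It can also be written as
\be
S(y,y')=\frac2\pi\int_0^\Lambda\frac{dk}{k}\,\sin(ky)\cos(ky').
\label{Sint}
\ee

We regard $S$ as an operator on $L^2(\rho)$. It is of trace class, by Eq.~(\ref{Sint}). With $1$ denoting the constant function, we define
\be
T=S^\dagger S,\qquad F(z)=\big\langle1,(1+zT)^{-1}1\big\rangle,\qquad\Delta(z)=\det(1+zT).
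\label{FD}
\ee
The two terms of $S$ in Eq.~(\ref{intro}) are respectively symmetric and antisymmetric in $y,y'$, so they are orthogonal. Each is bounded by $\Si(\pi)/\pi$. Also $|S|\le2\Lambda y/\pi$ from Eq.~(\ref{Sint}). Hence, for every profile,
\be
\|T\|\le\tr T\le\min\Big\{t_*,\ \frac{4\Lambda^2\ep^2}{\pi^2}\Big\}.
\label{trT}
\ee
By the spectral theorem there is a probability measure $\nu$ on $[0,t_*]$ such that
\be
F(z)=\int\frac{\nu(dt)}{1+tz}=1-f_1z+\dots,\qquad f_1=\|S1\|^2 .
\label{stieltjes}
\ee

Consider first the leading term of Eq.~(\ref{key}). We have
\be
1-V\Sigma=\begin{pmatrix}1&-A\otimes S^\dagger\\A'\otimes S&1\end{pmatrix},\qquad AA'=\diag(Z,\,X^\dagger X').
\ee
Eliminating the odd components leaves the operator $1+AA'\otimes T$. Its inverse is $\Ord(1)$. For the first block of $AA'$ this follows from Eqs.~(\ref{nonres}) and (\ref{trT}), and for the second from $(1+tX^\dagger X')^{-1}=1-tX^\dagger(1+tZ^\dagger)^{-1}X'$. Thus $(1-V\Sigma)^{-1}=\Ord(1)$, and the same elimination gives
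\begin{align}
\Phi_0^T(1-V\Sigma)^{-1}V\Phi_0&=F(AA')A=\begin{pmatrix}0&\Xe\\ \Xe^\dagger&0\end{pmatrix}\equiv\Ke,\qquad\boxed{\Xe=F(Z)\,X}\label{Keff}\\
\det(1-V\Sigma)&=\det(1+AA'\otimes T)=|\det\Delta(Z)|^2 .\label{Deff}
\end{align}
Here $\Phi_0$ and $\Phi$ are viewed as maps from $\mathbb C^{2n_g}$ to $L^2(\rho)\otimes\mathbb C^{4n_g}$, so their transposes include an integral over $\rho$. The last determinant is taken in flavour space, and we used that $X^\dagger X'$ and $Z^\dagger$ have the same eigenvalues. It is bounded away from zero: for an eigenvalue $z$ of $Z$ one has $|1+tz|^{-1}\le1+tb^3$, and so $|\Delta(z)|\ge e^{-t_*b^3}$.

We now restore the error term. Let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. Integrating Eq.~(\ref{key}) over the profile, and using $\Phi(y;m)=\Phi_0+\Ord(y)$, we get
\be
\|\Pi+\Sigma\|_2=\Ord(\delta),\qquad\|\Phi-\Phi_0\|=\Ord(\ep),\qquad\tr(V\Pi)=\Ord(\delta).
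\label{HS}
\ee
For the trace, note that Eq.~(\ref{split}) expresses $\Pi$ as a finite sum of separable continuous kernels, except at the poles of $g$, which are reached by continuity. The trace is then the integral of the diagonal, to which the block off-diagonal $V\Sigma$ does not contribute.

For small $\delta_0$, a Neumann series shows that $1+V\Pi$ is invertible, with inverse $(1-V\Sigma)^{-1}+\Ord(\delta)$. We may therefore define the analytic functions
\be
K(m)=\Phi^T(1+V\Pi)^{-1}V\Phi,\qquad\mathcal D(m)=\det(1+V\Pi).
\ee
For real $m$ the operator $\Pi$ is Hermitian, and so is $K(m)$. Inserting Eq.~(\ref{split}) in Eq.~(\ref{WA}) and factoring out $1+V\Pi$ gives the exact characteristic equation
\be
\boxed{\ \frac{\det(m^2-M^\dagger M)}{\det(m^2-M_0^\dagger M_0)}=\mathcal D(m)\,\det\big[1+K(m)\,g(m)\big]\ }
\label{main}
\ee
in which
\be
\boxed{\ K(m)=\Ke+\Ord(\delta),\qquad\mathcal D(m)=|\det\Delta(Z)|^2+\Ord(\delta)\ }
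\label{mainb}
\ee
The first estimate follows from Eqs.~(\ref{Keff}) and (\ref{HS}). For the second, write $\det(1+P)=e^{\tr P}\det_2(1+P)$. The regularized determinant obeys (Ref.~\cite{Simon}, Theorem~9.2)
\[
|{\det}_2(1+P)-{\det}_2(1+P')|\le\|P-P'\|_2\,\exp\big[C(1+\|P\|_2+\|P'\|_2)^2\big]
\]
with an absolute constant $C$. It suffices to take $P=V\Pi$ and $P'=-V\Sigma$, and to use Eqs.~(\ref{Deff}) and (\ref{HS}).

The estimates (\ref{mainb}) may be differentiated with respect to $v$. Indeed, replace $V$ by $(1+s)V$ with $s$ complex. The inverse of $1-(1+s)V\Sigma$ remains $\Ord(1)$ in a disc of fixed radius, and the estimates did not use the Hermiticity of $V$. Cauchy's formula in $s$ then gives an error $\Ord(\delta)$ after any fixed number of derivatives $v\partial_v$.

\subsection{The mass spectrum}

In our disc $\mathcal D$ has no zero, and $\det(m^2-M_0^\dagger M_0)$ has the same zeros as $\det W$, with the same orders. By Eqs.~(\ref{ce5}) and (\ref{main}), the numbers $\pm m_j$ in the disc are \emph{exactly} the zeros of $\det[W-K(m)U]$. Cauchy's formula in $m$ gives $\dot K=\Ord(\delta)$ on $[-E-2,E+2]$, so Eq.~(\ref{small}) holds with $K_0=\Ke$ and $\kappa=\Ord(\delta)$.

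Let $\hat m_j$ be the masses of the 5D model with the BC
\be
q_R(0)=-\Xe\,d_R(0),\qquad d_L(0)=\Xe^\dagger\,q_L(0).
\label{bceff}
\ee
Both counting functions in Eq.~(\ref{count}) are twice the number of masses not exceeding $t$. We conclude that, under the assumptions (\ref{omega}) and (\ref{nonres}), for every profile and every value of $\Lambda\ep$,
\be
\boxed{\ m_j=\hat m_j+\Ord\Big(\ep+\frac1\Lambda\Big)\quad\text{whenever }\min(m_j,\hat m_j)\le E\ }
\label{masses}
\ee
Equations~(\ref{main}), (\ref{mainb}) and (\ref{masses}) are our main result. The bound (\ref{masses}) is an absolute one. For very light fermions Eq.~(\ref{main}) says more, since it places the whole error in the brane coupling and leaves the small wave-function factors in $g(m)$ exact.

Neither term of the error can be improved. Take the flat case with $n_g=1$, $X>0$, $X'=0$ and a Dirac peak at $y=\ep$, so that $\Xe=X$. The lightest mass solves $-G_\Lambda^{uu}(\ep,\ep;m)=1/X$. For $\ep=0$ the left-hand side is $\cot(mL)+2m/(\pi\Lambda)+\Ord(\Lambda^{-2})$. For $\Lambda\to\infty$ it is
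\[
\frac{\cos(m\ep)\cos[m(L-\ep)]}{\sin(mL)}=\cot(mL)+m\ep+\Ord(\ep^2).
\]
At fixed $L$ and $X$, the mass is thus shifted at order $1/\Lambda$ in the first case and at order $\ep$ in the second.

We next evaluate $F$ and $\Delta$ for a profile of fixed shape, that is, a compactly supported measure rescaled to width $\ep$. After the change of variable $y=\ep s$, the operator $T$ depends on the regulators only through
\be
\tau=\Lambda\ep .
\ee

\subsection{Shifting the Higgs peak}

For a Dirac peak at $y=\ep$, the operator $S$ is the number $\Si(2\tau)/\pi$. Therefore
\be
\Delta(z)=\frac1{F(z)}=1+\frac{\Si(2\tau)^2}{\pi^2}\,z,\qquad
\Xe=\Big[1+\frac{\Si(2\tau)^2}{\pi^2}\,XX'^\dagger\Big]^{-1}X .
\label{peak}
\ee
In the model of Ref.~\cite{BMM}, $\tau$ is the product of $N$ with the dimensionless shift, and the masses obey
\be
\tan(\pi Rm)=\pm\frac{X}{1+XX'\,\Si(2\tau)^2/\pi^2}.
\ee
The limits $\tau\to0$ and $\tau\to\infty$ give the two formulas of Eq.~(\ref{known}). They do not bracket the possible results. At $\tau=\pi/2$ the coefficient of $XX'$ is $\Si(\pi)^2/\pi^2\simeq0.35$, well above $1/4$. This is the Gibbs overshoot, whose kinship with the present problem was remarked on in Ref.~\cite{BM}.

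\subsection{Spreading the Higgs peak}\label{sspread}

Now let the profile have no Dirac component. When $\tau\to\infty$, the kernel $S$ stays bounded and tends to the step function $\theta(s-s')$ for $s\ne s'$. The diagonal has measure zero. So $S$ converges in Hilbert-Schmidt norm, and $T$ in trace norm.

In the variable $\sigma$, defined as the weight of the profile between $0$ and $s$, the measure is uniform on $[0,1]$ and the limit of $S$ is $f\mapsto\int_0^\sigma f$. The shape of the profile has disappeared. The equation $(1+zT)f=1$ becomes
\[
\partial_\sigma^2f=zf,\qquad\partial_\sigma f(0)=0,\qquad f(1)=1,
\]
with solution $f=\cosh(\sqrt z\,\sigma)/\cosh\sqrt z$. The homogeneous problem gives the eigenvalues $[(j-\frac12)\pi]^{-2}$, $j\ge1$, of $T$. Hence
\be
F(z)\to\frac{\tanh\sqrt z}{\sqrt z},\qquad\Delta(z)\to\cosh\sqrt z,\qquad
\Xe\to\frac{\tanh\sqrt{XX'^\dagger}}{\sqrt{XX'^\dagger}}\,X .
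\label{tanh}
\ee
These functions are even in the square root, so no branch has to be chosen. The hyperbolic tangent is known from the 5D equations~\cite{Csaki,Casa,BMM}. Here it comes from the 4D mass matrix. For a square profile in the flat case with real $X'=X$ we get $\tan(\pi Rm)=\pm\tanh X$, which completes the 4D/5D matching left open in Ref.~\cite{BMM}.

At finite $\tau$ the shape does matter, and the answer is Eq.~(\ref{FD}). For the square profile on $[0,\bar\tau/\Lambda]$, where $\bar\tau=\sqrt3\,\tau$, integrating $S$ over $y'$ gives the leading coefficient
\be
f_1=\frac1{\pi^2\bar\tau^2}\int_0^1ds\,\big[I(\bar\tau+\bar\tau s)-I(\bar\tau-\bar\tau s)\big]^2,\qquad I(x)=x\Si(x)+\cos x .
\ee
It behaves as $4\bar\tau^2/(3\pi^2)$ at small $\bar\tau$ and tends to $1/3$ at large $\bar\tau$.

\section{Interpretation of the results}\label{sint}

\subsection{The non-commutativity as a crossover}

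For a fixed shape, dominated convergence shows that $F$ and $\Delta$ are continuous in $\tau$ on $[0,\infty]$. Any sequence with $\ep\to0$ and $\Lambda\to\infty$ has a subsequence along which $\tau$ converges in this range. Equation~(\ref{masses}) therefore lists all the limiting spectra: they are those of the BC (\ref{bceff}), one for each $\tau\in[0,\infty]$.

Since the error is uniform in $\tau$, the two iterated limits are included. Regularization I is the end point $\tau=0$, where Eq.~(\ref{trT}) gives $\Xe=X$ for every profile. Regularization II is the end point $\tau=\infty$. Table~1 collects the results.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
&\tau\to0\ \text{(Reg.~I)}&\text{finite }\tau&\tau\to\infty\ \text{(Reg.~II)}\\\hline
\text{Shifted}&F=1&F=\big[1+z\Si(2\tau)^2/\pi^2\big]^{-1}&F=(1+z/4)^{-1}\\
\text{Dirac peak}&\Delta=1&\Delta=1+z\Si(2\tau)^2/\pi^2&\Delta=1+z/4\\\hline
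\text{Profile with no}&F=1&F=\langle1,(1+zT)^{-1}1\rangle&F=\tanh\sqrt z/\sqrt z\\
\text{Dirac component}&\Delta=1&\Delta=\det(1+zT)&\Delta=\cosh\sqrt z
\end{array}
\]
\caption{The functions which fix the brane coupling $\Xe=F(XX'^\dagger)X$ and the normalization of the characteristic polynomial, for any warp factor and bulk masses.}
\end{table}

The background enters only through $g(m)$. The jump of $\Xe$ between the two regularizations is thus the same in warped as in flat space, as expected in Refs.~\cite{BMM,BM}. This holds even when the generations have different bulk masses and the Yukawa matrices do not commute.

\subsection{Smooth profiles and the rank of the Yukawa block}

Reference~\cite{BM} argues that, for a profile which vanishes with all its derivatives at its edges, the Yukawa block is effectively of rank two for the entire tower. Our result shows that this is not so. Such a bump is covered by Section~\ref{sspread}, and with the full tower it gives $F=1-z/3+\dots$, whereas the rank-two peak gives $F=1-z/4+\dots$.

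No other block of bounded rank can replace it. If a block linear in $v$ has rank $r$, the left-hand side of Eq.~(\ref{main}) is a polynomial in $v$ of degree at most $2r$, and so is any limit of it. For the bump, in the flat case with $n_g=1$ and real $X'=X$, the limit is
\[
\cosh^2X-\sinh^2X\,\cot^2(mL),
\]
which is not a polynomial for generic $m$. The fast decay of the matrix elements found in Ref.~\cite{BM} is a decay in the difference of the two KK indices. It makes the matrix nearly banded, but does not lower its rank. The results of that paper for the Dirac peak are unaffected and agree with ours.

\subsection{The link with the non-commutativity in gluon fusion}

The CP-even $gg\to h$ amplitude is a Feynman-parameter integral of the function
\be
\mathcal T(p^2)=\sum_j\frac{m_j\,v\partial_vm_j}{m_j^2+p^2}=\frac12\,v\partial_v\ln\det(M^\dagger M+p^2),
\ee
continued to $-m_h^2/4\le p^2\le0$; see Refs.~\cite{Falk,Malm} for representations of this kind. The sum runs over all states of the truncated model, up to the cut-off. It is nevertheless fixed by Eq.~(\ref{main}) at the low momentum $m=ip$. The matrix $1+\Ke\,g(ip)$ is invertible because $H_{\Ke}$ is self-adjoint. For a given background and $0<p\le E$, on which the constant may now depend, we obtain
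\be
\mathcal T(p^2)=\frac12\,v\partial_v\ln\det\big[1+\Ke\,g(ip)\big]+v\partial_v\ln|\det\Delta(Z)|+\Ord(\delta).
\label{loop}
\ee

To see what this contains, take the flat case with $n_g=1$ and put $\tan\vartheta=|\Xe|$. The 5D masses are $|k\pi+\vartheta|/L$ with $k\in\mathbb Z$. Summing their contributions over $|k|\le N_{KK}$, and then letting $N_{KK}\to\infty$, gives
\[
\mathcal T_{\rm low}=\tfrac12\,v\partial_v\ln(\sinh^2pL+\sin^2\vartheta)
\]
by the product formula for the sine. On the other hand,
\[
\det[1+\Ke\,g(ip)]=1+|\Xe|^2\coth^2pL=(1+|\Xe|^2)\,\frac{\sinh^2pL+\sin^2\vartheta}{\sinh^2pL}.
\]
The states whose masses go to infinity with the regulators therefore leave the finite remainder
\be
\mathcal T-\mathcal T_{\rm low}=\frac12\,v\partial_v\ln\Big[\big(1+|\Xe|^2\big)\,|\Delta(Z)|^2\Big]+\Ord(\delta).
\label{res}
\ee
For a resolved profile, Eq.~(\ref{tanh}), with real $X'=X$, the bracket is $\cosh2X$ and the remainder is $X\tanh2X$. This equals the difference between the narrow-bulk result $X\tanh X$ and the brane result $-X\tanh X/\cosh2X$ of Refs.~\cite{Carena,Malm}, which provides an independent check. Equation~(\ref{res}) extends that difference to all $\tau$ and all profiles.

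The non-commutativity in the masses and the one in the loop concern different sums, as stressed in Ref.~\cite{BMM}. We see that both are governed by the one operator $T$, through its resolvent and its determinant.

\subsection{On the equivalence of the regularizations}

At a fixed value of $v$, every regularization has the same limiting spectrum as regularization I with $X$ replaced by $\Xe$. For the masses, the equivalence argued in Ref.~\cite{BMM} therefore holds for the whole tower and for all flavours. It does not extend to the Higgs interactions, which probe the dependence on $v$. We give two relations which do not involve the values of $Y_5$ and $Y_5'$.

First, let $m\to0$ in Eq.~(\ref{main}). Each entry of the diagonal matrix $g$ has a simple pole there, so $\det(M^\dagger M)$ equals $\mathcal D(0)\det K(0)$ times a factor independent of $v$. If $\Xe$ is invertible, then
\be
\sum_j\frac{v\partial_vm_j}{m_j}=n_g+v\partial_v\ln\big|\det[F(Z)\Delta(Z)]\big|+\Ord(\delta),
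\label{sumrule}
\ee
with a constant that also depends on $\|\Xe^{-1}\|$. For a shifted peak $F\Delta=1$, so the sum is $n_g$ for all couplings and all $\tau$. For a resolved square profile it is ${\rm Re}\tr(\sqrt Z\coth\sqrt Z)=n_g+\frac13{\rm Re}\tr Z+\dots$. No choice of couplings for the shifted peak can reproduce this term of order $v^2$.

Second, take $n_g=1$ and $Z=z>0$, and define
\[
\kappa_1=\frac{v\,\partial_v\Xe}{\Xe},\qquad\kappa_2=\frac{v^2\,\partial_v^2\Xe}{\Xe}.
\]
In the flat case $|\Xe|=\tan(L\hat m_1)$. Given $v$ and $L$, these two numbers are then fixed by the lightest mass and its zero-momentum couplings to one and two Higgs bosons. Put $\xi=(1-tz)/(1+tz)$, and denote by a bar the average with weight $\nu(dt)/[(1+tz)F(z)]$. Since $z\propto v^2$, the derivative $v\partial_v$ multiplies $v/(1+tz)$ by $\xi$, and $v\partial_v\xi=\xi^2-1$. Equation~(\ref{stieltjes}) gives $\kappa_1=\bar\xi$ and $\kappa_1+\kappa_2=2\overline{\xi^2}-1$. Thus, for every profile and every $\tau$,
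\be
-1<\kappa_1\le1,\qquad\kappa_2-(\kappa_1-1)(2\kappa_1+1)=2\big(\overline{\xi^2}-\bar\xi^{\,2}\big)\ge0 .
\ee
The last inequality is saturated exactly when $\nu$ is a point mass. This is so for regularization I and for the shifted peak, but not for a resolved square profile. At small $z$ one has $\kappa_1=1-2f_1z+\dots$, and $f_1=1/3$ reproduces the coefficient $2/3$ of the Yukawa misalignment of Ref.~\cite{ATZ1}.

\subsection{The cut-off procedure}

It was observed in Ref.~\cite{BMM} that cutting the tower before localizing the Higgs removes the $Y_5'$ term. By Eq.~(\ref{trT}), its contribution to $\Xe$ is at most of order $\Lambda^2\ep^2$ in that regime. If the width is instead of order $1/\Lambda$, as suggested in Ref.~\cite{ATZ1}, a finite matrix retains an unsuppressed $Y_5'$ effect, given by Eq.~(\ref{Keff}).

In practice, the masses of any regularization can be computed from a truncated matrix with the Higgs exactly on the brane. One sets $X'=0$ and uses the appropriate $\Xe$ in place of $X$. Equation~(\ref{masses}) with $\ep=0$ then bounds the error by $\Ord(1/\Lambda)$, to all orders in $v$. This is in the spirit of Ref.~\cite{Frank}, where higher-derivative operators make up for the missing levels.

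At finite $\tau$, our formulas describe the model regulated by a sharp KK cut-off. As emphasized in Ref.~\cite{Malm}, unknown operators at the cut-off can compete in this region, so the crossover is not a prediction independent of the ultraviolet completion.

\section{Summary and conclusions}\label{sconc}

We have determined the low-energy characteristic polynomial of the truncated KK mass matrix for a Higgs boson localized near a boundary. It factorizes exactly into a non-vanishing prefactor and the characteristic function of a 5D problem with a boundary coupling. For non-resonant Yukawa couplings, both factors are given by the operator $T=S^\dagger S$, with an error of the optimal order $\ep+1/\Lambda$. The bound is uniform in the Higgs profile, in $\Lambda\ep$ and in the geometry away from the brane.

The two spectra of Ref.~\cite{BMM} are the end points of a continuous family, which is the same function of the couplings in flat and warped space. With the full tower, every profile without a Dirac component leads to the hyperbolic tangent, whether or not its edges are smooth. The same operator gives the contribution of the heavy states to gluon fusion. All the regularizations can be matched to the same masses, but the shifted and the spread Higgs peaks give different Higgs interactions.

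\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section*{Appendix: The truncated propagator near the brane}

We prove Eq.~(\ref{key}). It is enough to treat one tower, so $\mu$ is now a real function. Throughout, $y,y'\in[0,1]$. We use the classical contour method for eigenfunction expansions~\cite{LS}, and handle the part of the contour near the real axis in the spirit of Ref.~\cite{Pleijel}. Set $\eta_0=1+4\omega$ and take $\Lambda\ge2(E+3)+8\eta_0$. We may assume that $\pm\Lambda$ are not eigenvalues, since a small increase of $\Lambda$ leaves $G_\Lambda$ unchanged and $S$ is continuous in $\Lambda$.

\paragraph{The contour representation.}
Let $\phi$ and $\chi$ solve Eq.~(\ref{eom}) at $m=\zeta$, with $\phi(0)=(1,0)^T$ and $\chi(0)=(0,1)^T$. Then $g\phi-\chi$ satisfies the BC at $y=L$, and the kernel of $(H_0-\zeta)^{-1}$ is
\be
G=g\,\phi(y)\phi(y')^T+G_{\rm loc},\qquad
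G_{\rm loc}=-\theta(y-y')\,\chi(y)\phi(y')^T-\theta(y'-y)\,\phi(y)\chi(y')^T .
\label{G}
\ee
We put $\theta(0)=1/2$. This is only a convention, since $\Pi$ is defined without it. The kernel $G_{\rm loc}$ is entire in $\zeta$, and for $|m|\le E+3$
\be
G_{\rm loc}(m)=-\Theta+\Ord(y+y'),\qquad\Theta=\begin{pmatrix}0&\theta(y'-y)\\\theta(y-y')&0\end{pmatrix}.
\label{Gloc}
\ee
The jump of $G$ at $y=y'$ does not depend on $\zeta$, so $G(\zeta)-G(\zeta')$ is continuous in $y,y'$. With $e_k=\psi_k(y)\psi_k(y')^T$, the resolvent identity and Parseval's relation give the absolutely convergent sum
\be
G(\zeta)-G(\zeta')=\sum_ke_k\Big[\frac1{\lambda_k-\zeta}-\frac1{\lambda_k-\zeta'}\Big].
\label{resid}
\ee
By the residue theorem,
\be
G_>(m)\equiv G(m)-G_\Lambda(m)=\frac1{2\pi i}\oint_{|\zeta|=\Lambda}\frac{G(\zeta)}{\zeta-m}\,d\zeta .
\label{contour}
\ee
Hence $\Pi=G_{\rm loc}-G_>$ is analytic for $|m|<\Lambda$. In view of Eq.~(\ref{Gloc}), it remains to show that
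\be
G_>(m)=-\Theta+\Sigma+\Ord(y+y'+1/\Lambda).
\label{goal}
\ee

\paragraph{Away from the real axis.}
Let $\eta={\rm Im}\,\zeta\ge\eta_0$. The combinations $\alpha=u+iw$ and $\beta=u-iw$ satisfy
\[
\partial_y\alpha=-i\zeta\alpha-\mu\beta,\qquad\partial_y\beta=i\zeta\beta-\mu\alpha,\qquad
\partial_y(|\beta|^2-|\alpha|^2)=-2\eta(|\alpha|^2+|\beta|^2).
\]
Define $r=\alpha/\beta$ for the solution with $w(L)=0$, and $l=\beta/\alpha$ for the solution $\phi$. Since $r(L)=l(0)=1$, the last relation gives $|r|\le1$ and $|l|\le1$ everywhere. This is the only information we need from the region $y>2$.

The two ratios obey $\partial_yr=-2i\zeta r-\mu(1-r^2)$ and $\partial_yl=2i\zeta l-\mu(1-l^2)$. For $0\le x\le2$ these equations integrate to
\begin{align}
r(x)&=e^{2i\zeta(2-x)}r(2)+\int_x^2ds\,e^{2i\zeta(s-x)}\mu(s)\,[1-r(s)^2],\label{r}\\
l(x)&=e^{2i\zeta x}-\int_0^xds\,e^{2i\zeta(x-s)}\mu(s)\,[1-l(s)^2]=e^{2i\zeta x}+\Ord(x).\label{l}
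\end{align}
Equation~(\ref{r}) first gives $|r(x)|\le e^{-2\eta(2-x)}+\omega/\eta$, which is below $1/2$ on $[0,1]$. We insert this bound back into Eq.~(\ref{r}). The term containing $r^2$ is at most $\omega e^{-2\eta(2-x)}/\eta+\omega^3/\eta^3$. The other part of the integral is at most $2\omega/|\zeta|$, after an integration by parts. Therefore
\be
r(x)=\Ord\big(|\zeta|^{-1}+\eta^{-3}\big)\qquad\text{for }0\le x\le1 .
\label{rb}
\ee

For $y>y'$, the propagator is the product of the two solutions divided by their Wronskian. Evaluating the latter at $y'$, we get
\be
G=\frac i2\,\frac{\exp\big[i\zeta(y-y')-\int_{y'}^y\mu r\big]}{1-r(y')\,l(y')}
\begin{pmatrix}1+r(y)\\ i[1-r(y)]\end{pmatrix}
\Big(1+l(y'),\ -i[1-l(y')]\Big).
\ee
The case $y<y'$ follows from $G(y,y')=G(y',y)^T$, and the case $y=y'$ by averaging. Put $e_\pm=e^{i\zeta|y\pm y'|}$ and $\varsigma={\rm sgn}(y-y')$, with ${\rm sgn}\,0=0$. Equations~(\ref{l}) and (\ref{rb}) yield
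\be
G(\zeta)=G^0(\zeta)+\Ord\big(y+y'+|\zeta|^{-1}+\eta^{-3}\big),\qquad
G^0=\frac12\begin{pmatrix}i(e_-+e_+)&\varsigma e_--e_+\\-\varsigma e_--e_+&i(e_--e_+)\end{pmatrix}.
\label{G0}
\ee
In particular $G=\Ord(1)$ for $\eta\ge\eta_0$. The lower half-plane is obtained from $G(\bar\zeta)=\overline{G(\zeta)}$, and we extend $G^0$ in the same way. The function $G^0$ is bounded in both half-planes.

On the part of the circle where $|{\rm Im}\,\zeta|\ge\eta_0$, one has $\int|{\rm Im}\,\zeta|^{-3}|d\zeta|=\Ord(1)$ and $|\zeta-m|\ge\Lambda/2$. Replacing $G$ by $G^0$ there changes Eq.~(\ref{contour}) by $\Ord(y+y'+1/\Lambda)$.

\paragraph{Near the real axis.}
Two short arcs remain, of length $\Ord(1)$, and eigenvalues may lie arbitrarily close to them. Consider the arc $\mathcal A$ through $+\Lambda$; the other is treated in the same way. Let $\zeta_0=\Lambda+i\eta_0$. Equations~(\ref{resid}) and (\ref{G0}) give
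\[
\eta_0\sum_k\frac{|\psi_k(y)|^2}{|\lambda_k-\zeta_0|^2}={\rm Im}\tr G(y,y;\zeta_0)=\Ord(1).
\]
By the Cauchy-Schwarz inequality,
\be
\sum_k\frac{\|e_k\|}{|\lambda_k-\zeta_0|^2}=\Ord(1).
\label{weight}
\ee
Call the mode $k$ near if $|\lambda_k-\Lambda|\le4\eta_0$. Equation~(\ref{weight}) implies $\sum_{\rm near}\|e_k\|=\Ord(1)$. For the other modes and $\zeta\in\mathcal A$, we have $|\zeta-\zeta_0|\le3\eta_0$ and $|\lambda_k-\zeta|\ge|\lambda_k-\zeta_0|/3$. Equation~(\ref{resid}) with $\zeta'=\zeta_0$ then shows that, on $\mathcal A$,
\be
G(\zeta)=\sum_{\rm near}\frac{e_k}{\lambda_k-\zeta}+\Ord(1).
\ee
The bounded part contributes $\Ord(1/\Lambda)$ to Eq.~(\ref{contour}). For a near mode,
\[
\int_{\mathcal A}\frac{d\zeta}{(\lambda_k-\zeta)(\zeta-m)}
=\frac1{\lambda_k-m}\Big[\int_{\mathcal A}\frac{d\zeta}{\lambda_k-\zeta}+\int_{\mathcal A}\frac{d\zeta}{\zeta-m}\Big].
\]
The end points of $\mathcal A$ are complex conjugates, so they are equidistant from the real number $\lambda_k$. The first integral in the bracket is therefore a pure change of argument, of modulus at most $2\pi$, however close $\lambda_k$ is to the contour. The second is $\Ord(1/\Lambda)$, and $|\lambda_k-m|\ge\Lambda/2$. The short arcs thus contribute $\Ord(1/\Lambda)$ in total. The same is true with $G^0$ in place of $G$.

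\paragraph{The remaining integral.}
Replacing $(\zeta-m)^{-1}$ by $\zeta^{-1}$ costs another $\Ord(1/\Lambda)$. We arrive at
\be
G_>(m)=\frac1\pi\,{\rm Re}\int_0^\pi d\varphi\;G^0(\Lambda e^{i\varphi})+\Ord(y+y'+1/\Lambda).
\ee
Integrating the exponential series term by term gives, for $x\ge0$,
\[
\frac1\pi\int_0^\pi d\varphi\,\exp(ixe^{i\varphi})=1-\frac2\pi\Si(x).
\]
This is real, so the diagonal entries of $G^0$ drop out. The lower off-diagonal entry gives
\[
-\frac\varsigma2\Big[1-\frac2\pi\Si(\Lambda|y-y'|)\Big]-\frac12\Big[1-\frac2\pi\Si\big(\Lambda(y+y')\big)\Big]=-\theta(y-y')+S(y,y').
\]
The upper entry gives the same expression with $y$ and $y'$ exchanged. This is Eq.~(\ref{goal}), and Eq.~(\ref{key}) is proved.

\end{document}
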